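\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bbm,mathrsfs}
\usepackage[cmtip,all]{xy}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\UUU}{\mathscr{U}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\II}{{\mathbb{I}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\WW}{{\mathbb{W}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\vv}{{\mathbbm{v}}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Displayed equations via marked extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

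\begin{abstract}
A theorem of Lau computes the Tate module of a $p$-divisible group from its Dieudonn\'e display. We give an elementary proof, for all primes $p$ and for base rings of any dimension. It uses the classification of $p$-divisible groups only as an abstract equivalence of exact categories compatible with base change. The explicit formula for the inverse functor, on which the original proof rests, is not needed.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\thelemma}{\Alph{lemma}}

Fix a prime $p$ and a local ring $R$ which is complete, noetherian and normal. We assume that its residue field $k$ is perfect of characteristic $p$ and that $K=\Frac R$ has characteristic zero. A $p$-divisible group $G$ over $R$ gives rise to two linear objects. One is the Tate module $T_p(G)$, a representation of $\GGG_K=\Gal(\bar K/K)$. The other is the Dieudonn\'e display $\PPP=(P,Q,F,F_1)$ of \cite{Zink-DDisp,Lau-Relation}, which consists of modules $Q\subset P$ over the Zink ring $\WW(R)$ and Frobenius-linear maps $F:P\to P$ and $F_1:Q\to P$. Lau \cite{Lau-Displayed} has shown how to recover the first object from the second. The purpose of this note is to simplify the proof.

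The statement needs some notation. We write $\hat R^{\nr}$ for the completed strict henselisation of $R$, which is again a normal domain, and $\hat K^{\nr}$ for its fraction field. Choose an algebraic closure $\tilde K$ of $\hat K^{\nr}$ containing $\bar K$. The letter $E$ always denotes a finite extension of $\hat K^{\nr}$ inside $\tilde K$, and $R_E$ is the normalisation of $\hat R^{\nr}$ in $E$. Put
\[
\tilde R=\varinjlim_ER_E,\qquad \WW(\tilde R)=\varinjlim_E\WW(R_E),
\]
denote the $p$-adic completions of these rings by $\hat{\tilde R}$ and $\hat\WW(\tilde R)$, and set
\[
\hat P_{\tilde R}=\hat\WW(\tilde R)\otimes_{\WW(R)}P,\qquad
\hat Q_{\tilde R}=\Ker(\hat P_{\tilde R}\to\hat{\tilde R}\otimes_RP/Q).
\]
The automorphisms of $\tilde K$ that act on $\bar K\hat K^{\nr}$ through an element of $\GGG_K$ form a group $\tilde\GGG_K$. It acts on these two modules, and via $\GGG_K$ on $T_p(G)$. The result is \cite[Theorem A]{Lau-Displayed}:

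\begin{thm}[Lau]
\label{Th-A}
For every $p$-divisible group $G$ over $R$ one has a natural $\tilde\GGG_K$-equivariant exact sequence
\[
0\longrightarrow T_p(G)\xrightarrow{\per}\hat Q_{\tilde R}\xrightarrow{F_1-1}
\hat P_{\tilde R}\longrightarrow 0.
\]
\end{thm}

The classification of $p$-divisible groups identifies the solutions of $F_1(x)=x$ over $R_E$ with $\Hom_{R_E}(\QQ_p/\ZZ_p,G)$. This does not give the theorem: for $G=\mu_{p^\infty}$ these groups vanish for all $E$, and the Tate module appears only after completion. So one has to interpret the solutions modulo $p^n$. We do this as follows; see Proposition \ref{Pr-torsion}.

\begin{thm}
\label{Th-B}
Let $A$ be a $p$-torsion free complete noetherian local ring with perfect residue field of characteristic $p$. For a $p$-divisible group $G$ over $A$ with Dieudonn\'e display $(P,Q,F,F_1)$ there are natural isomorphisms
\[
G[p^n](A)\cong\Ker(F_1-1:Q/p^nQ\to P/p^nP).
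\]
\end{thm}

The reason is that both sides classify the same objects, namely extensions
\[
0\to G\to G'\to\QQ_p/\ZZ_p\to 0
\]
together with a homomorphism $\QQ_p/\ZZ_p\to G'$ that lifts multiplication by $p^n$. For $p$-divisible groups this is the universal property of a push-out, and for displays it is seen by choosing one basis vector. The surjectivity of $F_1-1$ modulo $p^n$ over $\tilde R$ then becomes the fact that $G'[p^n]\to\ZZ/p^n\ZZ$ is surjective on geometric points. Theorem \ref{Th-A} follows by taking the limit over $n$.

\subsubsection*{Relation with the original proof}

The proof in \cite{Lau-Displayed} starts from a second theorem beyond the classification: the group $G$ is the cohomology of the complex of ind-\'etale sheaves
\[
[Q\xrightarrow{F_1-1}P]\otimes[\ZZ\to\ZZ[1/p]];
\]
see \cite[Propositions 9.4 and 9.7]{Lau-Relation}. This formula goes back to \cite{Lau-Dual}, where it is derived from Zink's theory of nilpotent displays \cite{Zink-Disp} and a separate study of the \'etale part. It is evaluated on the Artin quotients of the rings $R_E$, and after two limits $R\Hom(\QQ_p/\ZZ_p,-)$ is applied.

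We use neither the formula nor nilpotent displays, cohomology sheaves or derived categories, and we do not separate the connected and \'etale parts. Our only input from Dieudonn\'e theory is the classification, Theorem \ref{Th-class} below, which underlies \cite{Lau-Displayed} as well. Its proof in \cite{Lau-Relation} is independent of the formula, as the introduction of that article points out. In Section \ref{Se-unique}, which is not needed for Theorem \ref{Th-A}, we check that the two proofs give the same map $\per$ up to a $p$-adic unit.

\subsubsection*{Relation with other work}

The push-out that turns a torsion point into an extension of $\QQ_p/\ZZ_p$ is familiar from Serre--Tate theory; see \cite[Appendix]{Messing}. Extensions of \'etale by connected objects, for groups and for displays, are computed in \cite[Propositions 18 and 19]{Zink-DDisp} and \cite[Section 2.3]{Lau-Dual} in order to construct the equivalence. These calculations are the closest predecessors of Lemmas \ref{Le-group} and \ref{Le-display}; we argue in the opposite direction. Obtaining periods from homomorphisms $\QQ_p/\ZZ_p\to G$ is the method of Faltings \cite{Faltings}, and replacing a finite group scheme (here $\ZZ/p^n\ZZ$) by an isogeny in order to apply an exact equivalence is the device of \cite[2.3.5]{Kisin}.

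Recently Hoff and Lau \cite[Theorem A]{Hoff-Lau} have obtained an analogue of Theorem \ref{Th-A} for sheared displays over arbitrary $p$-nilpotent rings, in the form of an exact sequence of fpqc sheaves. It depends on a representability theorem for the kernel of $F_1-1$ and is not used here.

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Some display formalism}
\label{Se-displays}

By a \emph{base ring} we mean a complete noetherian local ring $A$ whose residue field $k_A$ is perfect of characteristic $p$. Homomorphisms of base rings are local. We begin by recalling the definitions from \cite[Sections 1 and 2]{Lau-Relation}.

The Zink ring of $A$ is the subring $\WW(A)=W(k_A)\oplus\hat W(\Fm_A)$ of $W(A)$, where $\hat W(\Fm_A)$ consists of the Witt vectors whose components lie in $\Fm_A$ and tend to zero. It is stable under the Frobenius $f$ and under the modified Verschiebung $\vv(a)=v(u_0a)$, where $u_0=1$ for odd $p$ and $v(u_0)=2-[2]$ for $p=2$. The projection $\WW(A)\to A$ is surjective with kernel $\II_A=\vv(\WW(A))$. With $\theta=f(\vv(1))=pu_0$ we have $f(\vv(a))=\theta a$.

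A Dieudonn\'e display over $A$, or \emph{display} for short, is a quadruple $\PPP=(P,Q,F,F_1)$. Here $P$ is a finite free $\WW(A)$-module, $\II_AP\subset Q\subset P$ is a submodule with $P/Q$ free over $A$, and $F:P\to P$ and $F_1:Q\to P$ are $f$-linear. One requires that $F_1(Q)$ generates $P$ and that
\begin{equation}
\label{Eq-axiom}
F_1(\vv(a)x)=aF(x)\qquad\text{for $a\in\WW(A)$ and $x\in P$.}
\end{equation}
In particular $F_1$ determines $F$, so a homomorphism of displays is a linear map that preserves $Q$ and commutes with $F_1$. A short sequence of displays is exact if it is exact on the modules $P$ and on the modules $Q$. The base change $\PPP_B$ under $A\to B$ has the modules $P_B=\WW(B)\otimes_{\WW(A)}P$ and $Q_B=\Ker(P_B\to B\otimes_AP/Q)$.

\begin{thm}[Zink, Lau]
\label{Th-class}
For each base ring $A$ there is an equivalence of exact categories $\Phi=\Phi_A$ from $p$-divisible groups over $A$ to Dieudonn\'e displays over $A$. These functors are compatible with base change, i.e.\ they form a morphism of fibred categories. If $A$ is a field, then $\Phi(G)=(P,VP,F,V^{-1})$, where $(P,F,V)$ is the covariant Dieudonn\'e module of $G$.
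\end{thm}

This is \cite[Theorem A]{Lau-Relation} together with its extension to complete local rings; see Sections 3--5 there. For odd $p$ the equivalence is due to Zink \cite{Zink-DDisp}.

Consider the display $\UUU=(\WW(A),\WW(A),\theta f,f)$. Evaluation at $1$ gives
\begin{equation}
\label{Eq-Hom}
\Hom(\UUU,\PPP)=\{x\in Q\mid F_1(x)=x\}.
\end{equation}
For $A=\ZZ_p$ the $p$-divisible group that corresponds to $\UUU$ has special fibre $\QQ_p/\ZZ_p$, so it is \'etale and isomorphic to $\QQ_p/\ZZ_p$. We fix an isomorphism $\Phi(\QQ_p/\ZZ_p)\cong\UUU$ over $\ZZ_p$ and use its base change to identify these displays over every $A$.

Extensions of $\UUU$ by $\PPP$ can be written down directly. For $y\in P$ let $\PPP_y$ have the modules
\[
P_y=P\oplus\WW(A)e,\qquad Q_y=Q\oplus\WW(A)e
\]
with a new basis vector $e$, and extend $F_1$ and $F$ to $f$-linear maps by
\[
F_1(e)=e+y,\qquad F(e)=\theta(e+y).
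\]
Then \eqref{Eq-axiom} holds because $f(\vv(a))=\theta a$, and $F_1(Q)$ and $e+y$ generate $P_y$. Thus $\PPP_y$ is a display, and $e\mapsto1$ defines an exact sequence
\begin{equation}
\label{Eq-Py}
0\to\PPP\to\PPP_y\to\UUU\to 0.
\end{equation}
Conversely, let $0\to\PPP\to\PPP'\to\UUU\to 0$ be exact and let $e\in Q'$ be any lift of $1$. Then $P'=P\oplus\WW(A)e$ and $Q'=Q\oplus\WW(A)e$, and $y=F_1(e)-e$ lies in $P$. So the choice of $e$ identifies the given extension with \eqref{Eq-Py}.

\section{The case of torsion points}
\label{Se-torsion}

In this section all base rings are $p$-torsion free. Then $W(A)$ embeds into a product of copies of $A$ by the Witt polynomials, so the modules $P$ and $Q$ of a display over $A$ are $p$-torsion free too. For $n\ge1$, a $p$-divisible group $G$ and a display $\PPP$ over $A$ we write
\[
Z_n(G)=G[p^n](A),\qquad
Z_n(\PPP)=\Ker(F_1-1:Q/p^nQ\to P/p^nP).
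\]

\begin{prop}
\label{Pr-torsion}
There are isomorphisms of abelian groups
\[
\per_n:Z_n(G)\xrightarrow\sim Z_n(\Phi(G))
\]
which are natural in $G$ and compatible with base change in $A$, such that $\per_n(px)$ is the reduction modulo $p^n$ of $\per_{n+1}(x)$ for all $x\in Z_{n+1}(G)$.
\end{prop}

For the proof we make one definition in both categories at once. Let $X$ be a $p$-divisible group or a display over $A$. In the first case let $U=\QQ_p/\ZZ_p$ and let $\varepsilon_n\in Z_n(U)$ be the class of $p^{-n}$. In the second case let $U=\UUU$ and let $\varepsilon_n\in Z_n(U)$ be the class of $1$. An \emph{$n$-marked extension} with kernel $X$ is an exact sequence
\[
0\to X\xrightarrow{i}X'\xrightarrow{\pi}U\to 0
\]
together with a homomorphism $s:U\to X'$ such that $\pi s=p^n$. Isomorphisms of marked extensions are required to commute with $i$, $\pi$ and $s$. The sequence
\[
0\to Z_n(X)\xrightarrow{i}Z_n(X')\xrightarrow{\pi}Z_n(U)
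\]
is exact; for displays this holds since the two underlying sequences of modules split. As $\pi s(\varepsilon_n)=p^n\varepsilon_n=0$, there is a unique $x\in Z_n(X)$ with
\begin{equation}
\label{Eq-invariant}
i(x)=s(\varepsilon_n).
\end{equation}
We call $x$ the \emph{invariant} of the marked extension.

\begin{lemma}
\label{Le-group}
For a $p$-divisible group $G$, every $x\in Z_n(G)$ is the invariant of an $n$-marked extension, which is unique up to isomorphism.
\end{lemma}

\begin{proof}
Define $\xi:U[p^n]\to G$ by $\varepsilon_n\mapsto x$. A marked extension with invariant $x$ is the same as a commutative diagram with exact rows
\[
\xymatrix@M+0.2em{
0 \ar[r] & U[p^n] \ar[r] \ar[d]^\xi & U \ar[r]^{p^n} \ar[d]^s & U \ar[r] \ar@{=}[d] & 0 \\
0 \ar[r] & G \ar[r]^i & G' \ar[r]^\pi & U \ar[r] & 0.
}
\]
In the category of abelian fppf sheaves there is exactly one such diagram up to isomorphism, the push-out along $\xi$. The sheaf $G'$ is a $p$-divisible group because it is an extension of $p$-divisible groups.
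\end{proof}

\begin{lemma}
\label{Le-display}
For a display $\PPP$, every $x\in Z_n(\PPP)$ is the invariant of an $n$-marked extension, which is unique up to isomorphism.
\end{lemma}

\begin{proof}
By \eqref{Eq-Hom}, the $n$-markings of $\PPP_y$ are given by $s(1)=q+p^ne$, where $q\in Q$ is any element with
\begin{equation}
\label{Eq-qy}
(F_1-1)(q)+p^ny=0.
\end{equation}
The invariant is the class of $q$. Now fix a representative $q\in Q$ of $x$. Since $x\in Z_n(\PPP)$ and $P$ is $p$-torsion free, there is a unique $y\in P$ that satisfies \eqref{Eq-qy}. This gives a marked extension with invariant $x$.

Let $\PPP'$ be any marked extension with invariant $x$. By \eqref{Eq-invariant} we can write $s(1)=q+p^ne$ with $e\in Q'$. Then $p^n\pi(e)=p^n$, so $e$ lifts $1$. It identifies $\PPP'$ with some $\PPP_{y'}$, and $y'=y$ by \eqref{Eq-qy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-torsion}]
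Since $\Phi$ is an equivalence of exact categories with $\Phi(\QQ_p/\ZZ_p)=\UUU$, it induces a bijection between the isomorphism classes of $n$-marked extensions with kernel $G$ and those with kernel $\Phi(G)$. By the two lemmas this is a bijection $\per_n:Z_n(G)\to Z_n(\Phi(G))$. It commutes with base change because $\Phi$ and the equation \eqref{Eq-invariant} do.

Let $g:G\to H$ be a homomorphism and let $G'$ and $H'$ be the marked extensions with invariants $x\in Z_n(G)$ and $g(x)$. As $G'$ is a push-out, there is a homomorphism $g':G'\to H'$ with $g'i=ig$ and $g's=s$. These two relations are preserved by $\Phi$, so \eqref{Eq-invariant} gives $\Phi(g)(\per_n(x))=\per_n(g(x))$. Thus $\per_n$ is natural. It is then additive, for if $z=(x_1,x_2)\in Z_n(G\times G)$, we have
\[
\per_n(x_1+x_2)=(\Phi(\pr_1)+\Phi(\pr_2))(\per_n(z))=\per_n(x_1)+\per_n(x_2).
\]

Finally, replacing $s$ by $ps$ makes an $n$-marked extension into an $(n+1)$-marked one. For groups the invariant does not change. For displays it is replaced by its image under the injective map $j:Q/p^nQ\to Q/p^{n+1}Q$ induced by multiplication by $p$. Hence $\per_{n+1}=j\circ\per_n$ on $Z_n(G)$. For $x\in Z_{n+1}(G)$ we get
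\[
j(\per_n(px))=\per_{n+1}(px)=p\per_{n+1}(x)=j(\per_{n+1}(x)\bmod p^n),
\]
which proves the last assertion.
\end{proof}

\section{The Tate module}
\label{Se-Tate}

We return to the situation of the introduction, so $G$ is a $p$-divisible group over $R$ and $\PPP=\Phi_R(G)$. Each $R_E$ is a domain of characteristic zero which is finite over $\hat R^{\nr}$, hence a $p$-torsion free base ring with residue field $\bar k$. Let $\PPP_E=(P_E,Q_E,F,F_1)$ be the base change of $\PPP$ to $R_E$, and put
\[
P_{\tilde R}=\varinjlim_EP_E=\WW(\tilde R)\otimes_{\WW(R)}P,\qquad
Q_{\tilde R}=\varinjlim_EQ_E.
\]

\begin{prop}
\label{Pr-mod-pn}
For each $n\ge 1$ the maps $\per_n$ give a $\tilde\GGG_K$-equivariant exact sequence
\[
0\longrightarrow G[p^n](\bar K)\longrightarrow Q_{\tilde R}/p^nQ_{\tilde R}
\xrightarrow{F_1-1}P_{\tilde R}/p^nP_{\tilde R}\longrightarrow 0.
\]
\end{prop}

\begin{proof}
A $\tilde K$-valued point of a finite scheme over $R_E$ has integral coordinates, so it is defined over $R_{E'}$ for some $E'\supset E$. In particular
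\[
G[p^n](\bar K)=G[p^n](\tilde K)=\varinjlim_EG[p^n](R_E).
\]
Filtered colimits being exact, Proposition \ref{Pr-torsion} identifies this group with the kernel of $F_1-1$. An element $g\in\tilde\GGG_K$ acts on all terms through the homomorphisms of $R$-algebras $g:R_E\to R_{gE}$. So equivariance is a special case of the compatibility of $\per_n$ and $F_1$ with base change.

To see that $F_1-1$ is surjective let $y\in P_E$. By Theorem \ref{Th-class} the extension $(\PPP_E)_y$ of \eqref{Eq-Py} comes from an extension of $p$-divisible groups over $R_E$,
\[
0\to G_{R_E}\to G'\to\QQ_p/\ZZ_p\to 0.
\]
Its $p^n$-torsion is an exact sequence of finite flat group schemes, so $\varepsilon_n$ lifts to $G'[p^n](\tilde K)$. After enlarging $E$ the lift lies in $Z_n(G')$. By Proposition \ref{Pr-torsion} the element $\varepsilon_n\in Z_n(\UUU)$ then lies in the image of $Z_n((\PPP_E)_y)$, because $Z_n(G')\to Z_n(\QQ_p/\ZZ_p)=\ZZ\varepsilon_n$ is surjective. An inverse image has a representative $q+e$ with $q\in Q_E$, and
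\[
(F_1-1)(q)+y=(F_1-1)(q+e)\equiv 0\pmod{p^n}.
\]
Since $P_E$ is a direct summand of $(P_E)_y$, this congruence holds in $P_E$. Hence the class of $y$ is the image of the class of $-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
In the exact sequence
\[
0\to Q_{\tilde R}\to P_{\tilde R}\to\tilde R\otimes_RP/Q\to 0
\]
the last term is $p$-torsion free, so the sequence stays exact modulo $p^n$. As $P$ and $P/Q$ are finite free over $\WW(R)$ and $R$, passing to the limit gives
\[
\hat P_{\tilde R}=\varprojlim_nP_{\tilde R}/p^nP_{\tilde R},\qquad
\hat Q_{\tilde R}=\varprojlim_nQ_{\tilde R}/p^nQ_{\tilde R}.
\]
The operator $F_1:\hat Q_{\tilde R}\to\hat P_{\tilde R}$ is the completion of $F_1:Q_{\tilde R}\to P_{\tilde R}$.

By the last assertion of Proposition \ref{Pr-torsion}, the sequences of Proposition \ref{Pr-mod-pn} form a projective system whose transition maps on the groups $G[p^n](\bar K)$ are multiplication by $p$. These maps are surjective, so the limit is exact. It is the sequence of the theorem.
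\end{proof}

\section{Uniqueness of the period isomorphism}
\label{Se-unique}

Marked extensions also show that the map $\per$ of Theorem \ref{Th-A} is essentially the only possible one. A similar rigidity statement for discrete valuation rings is obtained in the proof of \cite[Proposition 5.2]{Lau-Displayed} from theorems of Tate and Raynaud. For a $p$-divisible group $H$ over $R_E$ we write $T_p(H)=\varprojlim H[p^n](\tilde K)$.

\begin{prop}
\label{Pr-unique}
Assume that for each $E$ and each $p$-divisible group $H$ over $R_E$ a $\ZZ_p$-linear endomorphism $\gamma$ of $T_p(H)$ is given, which is natural in $H$ and unchanged when $E$ is enlarged. Then $\gamma$ is multiplication by an element of $\ZZ_p$ that does not depend on $E$ and $H$.
\end{prop}

\begin{proof}
After subtracting a scalar we can assume that $\gamma$ vanishes on $T_p(\QQ_p/\ZZ_p)$, which is generated by $\varepsilon=(\varepsilon_n)_n$. Let $t=(t_n)_n\in T_p(H)$ and fix $n$. Enlarge $E$ such that $t_n\in H[p^n](R_E)$, and let $H'$ be the $n$-marked extension with invariant $t_n$. By \eqref{Eq-invariant} we have $i(t)-s(\varepsilon)\in p^nT_p(H')$. Applying $\gamma$ gives $i(\gamma(t))\in p^nT_p(H')$, so the $n$-th component of $\gamma(t)$ is zero. Since $n$ is arbitrary, $\gamma=0$.
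\end{proof}

\begin{rmk}
Theorem \ref{Th-A} applies to each $R_E$ in place of $R$, with the same ring $\hat\WW(\tilde R)$. Both our map $\per$ and the period isomorphism $\per'$ of \cite[Proposition 3.1]{Lau-Displayed} are natural in $G$, and by construction they are unchanged under base change to any $R_E$. Proposition \ref{Pr-unique} applied to $\per^{-1}\circ\per'$ shows that $\per'=c\cdot\per$ for a unit $c\in\ZZ_p^*$ independent of $G$. The comparisons with $A_{\mathrm{cris}}$ and with Breuil--Kisin modules in \cite{Lau-Displayed} therefore hold for either map.
\end{rmk}

\end{document}
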